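\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\one}[1]{\mathbf{1}[#1]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}:}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{The Space of Sliding Bloom Filters to Within $o(n)$ Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Sliding Bloom Filter answers approximate membership queries about the last $n$ elements of a stream, with error $\eps$ and slack $m$. The bounds of Naor and Yogev on its space leave a gap of at least order $n$ bits. We determine the space to within $o(n)$ bits, by a single closed formula, whenever it is superlinear, that is, whenever $\eps\to0$ or $m/n\to0$.

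For unbounded slack the answer is $n\log\frac1\eps+n\log\ln\frac1\eps+o(n)$. For constant error and $m=o(n)$ it is $(1-\eps)n\left(\log\frac n{m+1}+\log\ln\ln\frac n{m+1}\right)+o(n)$, which corrects the previously stated lower bound in this range. When the optimum is $O(\log^{1/3}n)$ bits per element, and somewhat beyond, we attain it with worst case constant time operations.
\end{abstract}

\section{Introduction}

Suppose that elements arrive one at a time, and we must be able to tell whether a given element is among the $n$ most recent ones. As in a Bloom filter \cite{Blo}, we save memory by allowing false positives with probability $\eps$. We also allow any answer on the $m$ elements that have just left the window. Such a structure must remember which elements it has seen, and also roughly when to forget each of them.

Naor and Yogev \cite{NY} defined this problem and gave the bound
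\begin{equation}\label{eq:NY}
n\log\tfrac1\eps+n\cdot\max\left\{\log\log\tfrac1\eps,\ \log\tfrac nm\right\}\pm O(n)
\end{equation}
on the number of bits it requires. The unknown linear term matters, since the second term is often only a few bits per element. We find the linear term and match it with a construction. We also show that when $\eps\log\frac nm$ is large the answer has a different form from \eqref{eq:NY}.

\subsection{Problem Definition}

The stream $x_1,x_2,\dots$ comes from a universe $U$ of size $u$ and may contain repetitions. Let $m\in\{0,1,\dots,\infty\}$. A randomized algorithm is an \emph{$(n,m,\eps)$-Sliding Bloom Filter} if, for every stream, time $t$ and query $x\in U$:
\begin{enumerate}
\item if $x$ is among the last $n$ elements of $x_1,\dots,x_t$, the answer is always `Yes';
\item if $x$ is not among the last $n+m$, the answer is `Yes' with probability at most $\eps$.
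\end{enumerate}
Queries do not change the state. The \emph{space} is the worst case size of the memory kept between steps, and a read-only random tape is free. When we discuss running time we use a unit cost RAM with words of $\log u$ bits, and then all memory is counted, including hash functions and tables. We write $\log$ for $\log_2$. It is convenient to measure space in \emph{nats}, one bit being $\ln2$ nats.

We use the parameters
\[
\mu=\min\left\{1,\tfrac{m+1}n\right\},\qquad L=\ln\tfrac1\eps,\qquad R=\ln\tfrac1\mu,\qquad \Lambda=\ln\ln\tfrac3\mu,\qquad W=\lceil L+R\rceil .
\]
Asymptotic statements refer to an arbitrary sequence of parameters with $n\to\infty$ such that
\begin{equation}\label{eq:range}
W\to\infty,\qquad \eps\le1-\Omega(1),\qquad \tfrac n\eps\ln^2\tfrac n\eps\le u\le 2^{n^{0.1}} .
\end{equation}

\subsection{Our Contributions}

Define
\[
G(x,y)=\ln\frac{x}{1-e^{-xy}},\qquad\qquad \Phi=(1-\eps)\bigl(G(L,\mu)+G(\Lambda,\eps)\bigr).
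\]
We show that the optimal space is $\Phi+o(1)$ nats per element. The first contribution is a construction.

\begin{theorem}\label{thm:upper}
Under \eqref{eq:range} there is an $(n,m,\eps)$-Sliding Bloom Filter with the following guarantees.
\begin{description}
\item[Space:] It uses $n\Phi+o(n)$ nats in the worst case.
\item[Time:] If $W\le(\ln n)^{2/5}$, it can be implemented on a unit cost RAM, in the same space, so that after initialization every insertion and every query takes $O(1)$ time in the worst case.
\end{description}
\end{theorem}

The time bound covers the whole range $\eps=2^{-O(\log^{1/3}n)}$, $m\ge\eps n$ in which \cite{NY} obtain an additive $O(n)$ for subconstant error. The second contribution is a matching lower bound, which holds for any running time.

\begin{theorem}\label{thm:lower}
Under \eqref{eq:range}, every $(n,m,\eps)$-Sliding Bloom Filter uses at least $n\Phi-o(n)$ nats.
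\end{theorem}

\begin{corollary}
Under \eqref{eq:range}, the optimal number of bits is:
\begin{enumerate}
\item $\displaystyle n\log\frac1\eps+n\log\frac{\ln(1/\eps)}{1-\eps^{\mu}}+o(n)$, if $\eps\to0$ and $\eps\log\frac1\mu\to0$;
\item $\displaystyle (1-\eps)\,n\left(\log\frac1\mu+\log\ln\ln\frac1\mu\right)+o(n)$, if $\eps$ is constant and $\mu\to0$.
\end{enumerate}
\end{corollary}

For $m=\infty$, this is $2\log e\approx2.89$ bits per element less than the scheme of \cite{NY} uses with an entropy-optimal dictionary and the best number of generations.

When $\eps R\to\infty$ we have $\Phi\le L+R-(1-o(1))\eps R$. In this range the lower bound \eqref{eq:NY}, as stated in \cite[Theorem 1.2]{NY}, is therefore false. Its proof bounds by $nm$ the total time that the elements of a window overstay. The definition, however, lets each element overstay indefinitely with probability $\eps$, and such an element needs no timestamp.

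The two terms of $\Phi$ come from two trade-offs. The term $G(L,\mu)$ is the cost of expiration dates. A vague date is cheap to store, but it keeps an element in memory after it has left the window. The best delay has a truncated geometric distribution, and we achieve it by coding many dates together.

The term $G(\Lambda,\eps)$ is the cost of identity, which is about $L$ for small $\eps$. For larger $\eps$, the whole error budget is spent on omitting dates. An element that has just expired must then be protected from collisions with younger ones. This costs about $\Lambda$ nats per collision, so it pays to make collisions rarer than $\eps$ requires.

Two questions remain open. If $\eps$ and $m/n$ are both bounded below, the space is $\Theta(n)$ and we do not determine the constant. For $W>(\ln n)^{2/5}$ we make no claim about running time.

\subsection{Related Work and Background}

A static filter needs about $n\log\frac1\eps$ bits \cite{Car}, and filters built from retrieval structures come within $o(n)$ of this \cite{DP,Por}. Guo and Li \cite{GL} give a rate--distortion treatment of the static problem. With arbitrary deletions and $\eps=o(1)$, an extra $n\log e-o(n)$ bits are necessary \cite{KLZ}, sharpening \cite{KW}. Our construction avoids that overhead because elements leave in a known order. For constant $\eps$, linear gaps above the static bound are proved in \cite{LP,CSY}, and the exact constants are unknown. For retrieval of $\Theta(\log n)$-bit values, constant time and $o(n)$ redundancy are incompatible \cite{HKL}, which suggests that some restriction on $W$ in our time bound may be needed.

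Later sliding window filters, such as \cite{ABEF,SBA,AS}, aim at added functionality or practical performance. We know of none that narrows the gap in \eqref{eq:NY}.

We borrow several ideas. Dividing the stream into generations comes from \cite{ZG,NY}. Keeping long fingerprints for a while and then converting them to a static filter is an idea from the treatment of insertion-only filters in \cite{KW}. Our seeds are random codes obtained by rejection sampling, as in \cite{HJMR}. The lower bound builds on the observation of \cite{NY} that the time at which an element is first rejected reveals its position. Conditioning on an earlier state of the filter goes back to \cite{LP}.

\head{Facts about $G$} The following are checked by direct calculation. We have $\ln\frac1y\le G(x,y)\le\ln(\frac1y+x)$, and multiplying $x$ or $y$ by $1+o(1)$ changes $G$ by $o(1)$. Hence
\begin{align}
\Phi&=L+(1-\eps)G(L,\mu)+o(1)&&\text{if $\eps\to0$ and $\eps\Lambda\to0$,}\label{eq:phi1}\\
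\Phi&=(1-\eps)\bigl(R+G(\Lambda,\eps)\bigr)+o(1)&&\text{if $L\mu\to0$.}\label{eq:phi2}
\end{align}
For $\lambda=x/(e^{xy}-1)$ we have $\lambda y\le1$, $\lambda y^2\le1/x$, and
\begin{equation}\label{eq:int}
\int_0^1\frac{dr}{\lambda+xr}=y,\qquad\qquad\int_0^1\ln(\lambda+xr)\,dr=G(x,y)+\lambda y-1 .
\end{equation}

\section{The Construction of an Optimal Sliding Bloom Filter}

We hash the elements into small cells. A cell collects its arrivals for a short period and then freezes them into a static code, whose parts are discarded as they expire. We first design cells of optimal \emph{expected} length (Sections \ref{sec:cells}--\ref{sec:large}). We then pack them to obtain worst case space and constant time (Section \ref{sec:pack}).

\subsection{Time Units and Cells}\label{sec:cells}

We may assume $m<n$, since lowering $m$ to $n-1$ leaves $\mu$ unchanged. Let $\eps'=\eps(1-W^{-2})$.

Time is divided into \emph{generations} of $g$ steps, \emph{slots} of $V$ generations, and \emph{epochs} of $q$ slots. A slot has $b=Vg$ steps, and a window spans $Q=n/b$ slots. We will delay the expiration of an element by fewer than $D$ slots. The parameters are:
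\begin{itemize}
\item If $\mu\le W^{-1.1}$, then $g=m+1$, $V=\lfloor1/(\mu W^{1.1})\rfloor$ and $D=1$.
\item Otherwise $g=\lceil n/W^{1.2}\rceil$, $V=1$ and $D=\lfloor Q\min\{\mu,(\ln W)/L\}\rfloor$. Here $L\sim W$ and $D\to\infty$.
\end{itemize}
Set $q=\lceil Q/\ln^2W\rceil$ and $K=\lceil(Q+D)/q\rceil+1$. In both cases
\begin{equation}\label{eq:par}
W^{1.1}\le Q\le W^{1.2},\qquad g-1+(D-1)b\le m,\qquad D=o(q),\qquad K=Q/q+O(1)=\Theta(\ln^2W).
\end{equation}

There are $\lceil n/W^{5.3}\rceil$ \emph{buckets}, each with $P=W^4$ \emph{cells}. Let $N\sim W^{1.3}$ be $n$ divided by the number of cells. A random function $h$ gives each element a cell and an \emph{id} from a range of size $\lceil W^5/\eps\rceil$. A cell sees only ids. The $P$ cells of a bucket use independent random tables, and different buckets use the same ones.

The input of a bucket is \emph{balanced} if:
\begin{itemize}
\item[(B1)] in each epoch, each cell gets at most $s=(1+W^{-0.1})Nq/Q$ distinct ids;
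\item[(B2)] in each slot, the bucket gets at most $(1+W^{-1.25})PN/Q$ distinct (cell, id) pairs.
\end{itemize}
Note that $Ks=(1+O(1/K))N$, so that $s\ln W=o(N)$. We call a triple (slot, cell, id) present in the input an \emph{occurrence}.

A cell is a bit string that is updated only at slot boundaries. Arrivals of the current slot are held elsewhere and are answered `Yes'.

\begin{lemma}\label{lem:cell}
There is a procedure for cells whose state depends only on its tables, the arrivals of the last $2Q$ slots, and the slot number modulo $q$. It always accepts an id that arrived in the last $n$ steps. For every fixed input that is balanced over the last $2Q$ slots:
\begin{enumerate}
\item[(a)] an id that did not arrive in the last $n+m$ steps is accepted with probability at most $\eps'$;
\item[(b)] the expected total length of the cells of a bucket is at most $PN(\Phi+o(1))$;
\item[(c)] each cell has length $O(NW)$, except with probability $O(N)e^{-W^2}$.
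\end{enumerate}
\end{lemma}

The next three subsections prove the lemma.

\subsection{Storing Expiration Dates}

\head{Seeds} Let $F(\sigma,z)$ be a table of i.i.d.\ values, indexed by $\sigma=1,2,\dots$ and by ids $z$. Take a set $X$ of ids and a condition on $(F(\sigma,x))_{x\in X}$ that holds with probability $p$, both chosen independently of $F$. The \emph{seed} is the least $\sigma$ satisfying the condition. For $z\notin X$, the value $F(\sigma,z)$ at the seed keeps its original distribution.

We write seeds in the Elias delta code. The seed is geometric, so by Jensen's inequality its expected length is at most
\begin{equation}\label{eq:seed}
\ell+O(\ln(2+\ell)),\qquad\text{where }\ell=\E\ln(1/p).
\end{equation}
It exceeds $\lceil W^2/p\rceil$ with probability at most $e^{-W^2}$.

\head{The dating structure} Let $X$ be a set of $k$ ids from an epoch that begins after step $t_e$. Suppose that the last arrival of $x\in X$ in this epoch is in its slot $a_x\in\{0,\dots,q-1\}$, and in generation $v_x\in\{1,\dots,V\}$ of that slot. Let $\Delta$ be distributed as
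\[
\Pr[\Delta=j]=e^{-jL/Q}/Z\qquad(0\le j<D),
\]
where $Z$ normalizes. Its entropy is $\Ent(\Delta)=\ln Z+L\,\E\Delta/Q$. From a random table take an independent copy of $\Delta$ for each id of $X$, and let $\theta$ be their sum. Given a parameter $\chi\in(0,1]$, we store the following seeds.
\begin{itemize}
\item The \emph{pointer} is a seed $\sigma$ for a table $F$ that is uniform on $\{0,\dots,q+D-2\}$. The condition is that the numbers $\Delta_x=F(\sigma,x)-a_x$ lie in $\{0,\dots,D-1\}$ and sum to $\theta$.
\item For each value $\tau$ of $F$, \emph{record} $\tau$ is a seed $\sigma_\tau$ for a table $F'$. This table takes each value in $\{1,\dots,V\}$ with probability $\chi/V$, and is $\bot$ otherwise. The condition is that $F'(\sigma_\tau,x)=v_x$ for all $x\in X$ with $F(\sigma,x)=\tau$.
\end{itemize}
To date an id $z$, compute $\tau=F(\sigma,z)$ and $v=F'(\sigma_\tau,z)$. Its \emph{date} is $n+t_e+\tau b+vg$.

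Record $\tau$ is discarded at the first slot boundary at or after time $n+t_e+(\tau+1)b$. The whole epoch is discarded with its last record, so at most $K$ frozen epochs are stored at once. If $v=\bot$, or the record is gone, then $z$ has no date.

\begin{lemma}\label{lem:date}
An id $x\in X$ whose last arrival in the epoch was at step $i$ gets a date in $[i+n,\,i+n+m]$, and keeps it at least until that time. An id outside $X$ has a date with probability at most $\chi$. Each $\Delta_x$ is distributed as $\Delta$.

If $k\le s$ and $\chi\ge e^{-O(W)}$, the pointer has expected length at most $k(\ln q-\Ent(\Delta)+o(1))+O(\ln W)$. A record has expected length at most $\ln(V/\chi)$ per id assigned to it, plus $O(\ln W)$.
\end{lemma}

\begin{proof}
The date of $x$ is $n+g\lceil i/g\rceil+\Delta_xb$, which is in the stated interval by \eqref{eq:par}. The claims on ids outside $X$ and on records follow from the properties of seeds.

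Let $\nu_\theta$ be the number of vectors in $\{0,\dots,D-1\}^k$ with sum $\theta$. Given $\theta$, both $(\Delta_x)$ and the vector of independent copies of $\Delta$ are uniform on these vectors. So they have the same distribution, and
\[
\E\ln\nu_\theta=k\Ent(\Delta)-\Ent(\theta)\ge k\Ent(\Delta)-\ln(kD+1).
\]
The pointer's condition has probability $\nu_\theta/(q+D-1)^k$. Now apply \eqref{eq:seed} and $D=o(q)$.
\end{proof}

\subsection{An Algorithm for Small Error}\label{sec:small}

Suppose that $\eps\le1/(W\ln W)$. Then $\Phi=L+G(L,\mu)+o(1)$ by \eqref{eq:phi1}.

The cell keeps a \emph{buffer} listing the ids of the current epoch, each with the generation of its last arrival. When the epoch ends, the buffer is replaced by a dating structure with $\chi=\eps'/K$. At time $t$ we accept $z$ if it is in the buffer, or if some frozen epoch gives it a date larger than $t$.

\head{Correctness} By Lemma \ref{lem:date} there are no false negatives. Suppose that $z$ did not arrive in the last $n+m$ steps. An epoch containing $z$ gives it no date larger than $t$. Each of the at most $K$ other epochs gives it a date with probability at most $\eps'/K$. This proves (a).

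\head{Memory consumption} Charge $L+\ln V\le W$ to each occurrence that is currently represented in a buffer or a record. An occurrence from the $a$-th most recent slot is charged with probability at most $\Pr[a\le Q+\Delta+2]$. By (B2), and since $V=1$ or $\Delta=0$, the expected total charge is at most
\[
PN(1+W^{-1.25})\left(1+\frac{\E\Delta+2}Q\right)(L+\ln V)=PN\left(L+\ln V+\frac{L\,\E\Delta}Q+o(1)\right).
\]
Beyond this charge, a cell pays $O(s\ln W)=o(N)$ for its buffer, and $O(Q\ln W)=o(N)$ for the overheads of its $O(Q)$ seeds. Each of its at most $Ks$ frozen ids also pays $\ln q-\Ent(\Delta)+\ln K+o(1)$. This amount is $O(\ln W)$, so replacing $Ks$ by $N$ changes the total by $o(N)$. Since $qK\sim Q$, the expected length divided by $PN$ is at most
\[
L+\ln(VQ)+\frac{L\,\E\Delta}Q-\Ent(\Delta)+o(1)=L+\ln\frac{VQ}Z+o(1).
\]
If $\mu\le W^{-1.1}$, then $Z=1$ and $\ln(VQ)=R\le G(L,\mu)$. Otherwise $V=1$ and $Z\ge\int_0^De^{-xL/Q}dx$, so $\ln(Q/Z)\le G(L,D/Q)=G(L,\mu)+o(1)$. This proves (b).

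For (c), there are $O(N)$ seeds, and their values of $\ln(1/p)$ sum to $O(NW)$. So the length is $O(NW)$ unless some seed exceeds $\lceil W^2/p\rceil$.

\subsection{An Algorithm for Large Error}\label{sec:large}

Suppose that $\eps>1/(W\ln W)$. Then $R\sim W$, $\Lambda=\ln R+o(1)$, $K=\Theta(\Lambda^2)$, $D=1$, and \eqref{eq:phi2} applies.

We will omit the dates of almost an $\eps$ fraction of the ids. The remaining ids must then be rejected almost surely when they expire. To achieve this we let the expiring epoch overrule the younger ones, and we list as exceptions the younger ids that it would overrule wrongly. An exception is stored only as long as the old epoch is, so we can afford more of them as that epoch ages.

Let $J=\lceil\Lambda^{1/4}\rceil$, $\lambda=\Lambda/(e^{\eps'\Lambda}-1)$ and $\eta=2/(R\Lambda^2)$. Define
\[
\beta_j=\frac1{\lambda+\Lambda j/J}\quad(1\le j\le J),\qquad\beta(r)=\beta_{\lceil Jr\rceil},\qquad\bar\beta=\int_0^1\beta(r)\,dr .
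\]
Then $\beta(r)\le1/(\lambda+\Lambda r)$, $\beta_1\le J/\Lambda$ and $\beta_1/\beta_J\le J$. By \eqref{eq:int},
\begin{equation}\label{eq:beta}
\eta\le\frac1{1/\eps'+\Lambda}\le\beta_J\le\bar\beta\le\min\left\{\eps',\frac{1+\ln J}\Lambda\right\}.
\end{equation}

\head{Types} A random table makes each id \emph{free} with probability $\eps'-\bar\beta$, \emph{coarse} with probability $\bar\beta-\eta$, a \emph{witness} with probability $\Lambda^2/R$, and \emph{regular} otherwise. Regular ids and witnesses are called \emph{timed}. An id is timed with probability $1-\eps+o(1/R)$.

Free ids are never stored. The buffer holds the other ids of the current epoch, with the generation of the last arrival if the id is timed. A witness stays in the buffer, in a single entry, until the first slot boundary at or after its date $n+g\lceil i/g\rceil$, where $i$ is its latest arrival. Witnesses serve only to pay for repetitions in the stream.

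\head{Freezing an epoch} We store a dating structure with $\chi=1$ for its regular ids. For its regular and coarse ids together we store a \emph{tag} with $J$ layers. Each layer has its own table of random bits, and the condition on each seed is that all of its ids get the value $1$.
\begin{itemize}
\item Layer $1$ is a single seed, for bits of mean $\beta_1/K$.
\item A random table divides all ids into $\lceil s/J^2\rceil$ \emph{blocks}. For $j\ge2$, layer $j$ has one seed per block, for bits of mean $\beta_j/\beta_{j-1}\ge1/2$.
\end{itemize}
An id \emph{matches} the epoch if it gets $1$ in layer $1$ and in all layers still stored for its block.

An epoch has \emph{level} $r=1-a/K$ when $a$ later epochs have been frozen. It then discards the layers $j>\lceil Jr\rceil$, except in blocks marked as \emph{pinned}, which discard nothing further. Thus an id that is not in the epoch matches it with probability at most $\beta(r)/K$.

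Each frozen epoch also has an \emph{exception list}. This is a set of values of a random function $\phi$ on ids, whose range has size $\lceil sR\Lambda^2\rceil$. When an epoch is frozen, we update the levels and then test each of its regular ids $y$ against each older stored epoch $e$:
\begin{itemize}
\item if $y$ gets $1$ in layer $1$ of $e$, we pin its block in $e$;
\item if $y$ matches $e$, we add $\phi(y)$ to the list of $e$.
\end{itemize}
Because of pinning, whether $y$ matches $e$ never changes after this test.

\head{Queries} At time $t$ call a frozen epoch \emph{live} if it contains a step of the window. Let $e_0$ be the epoch containing step $t-n+1$, treating the stream as preceded by empty epochs. We accept $z$ if it is free, belongs to the current epoch, or is a stored witness with a date larger than $t$. Other witnesses are rejected. Any other id is accepted if it matches some live epoch and is not \emph{vetoed}. An id $z$ is vetoed if it is regular, it matches $e_0$, it has no date larger than $t$ in $e_0$, and $\phi(z)$ is not on the list of $e_0$.

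\head{Correctness} A regular or coarse id in the window, if it is not in the current epoch, matches the epoch of its last arrival. Suppose it is regular and matches $e_0$. If that epoch is $e_0$, its date is larger than $t$. Otherwise it was tested against $e_0$ and is on the list. So there are no false negatives.

Now suppose that $z$ did not arrive in the last $n+m$ steps. If it belongs to no live epoch, it is accepted with probability at most
\[
\eps'-\bar\beta+\frac1K\sum_{i=1}^K\beta(i/K)\le\eps',
\]
because $\beta$ is nonincreasing. Otherwise its last arrival is in $e_0$. It is then accepted only if it is free, or coarse, or $\phi(z)$ is on the list of $e_0$. That list is independent of $\phi(z)$ and has expected size at most $s+Ks\cdot\beta_1/K\le2s$. So the probability is at most $(\eps'-\bar\beta)+(\bar\beta-\eta)+\eta=\eps'$. This proves (a).

\head{Memory consumption} We bound five costs in expectation.

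\emph{1. Dates.} Charge $\ln V$ to every occurrence of a timed id in the last $Q+2$ slots. By (B2) the total is at most $PN((1-\eps)\ln V+o(1))$. This pays for the records and the buffer, up to $O(\ln W)$ per record and per buffer entry. In a cell there are $O(Q)$ records and, in expectation, $O(s+N\Lambda^2/R)$ entries, so the remainder is $o(N)$.

\emph{2. Pointers and tags, ignoring pins.} By \eqref{eq:seed}, each block has overhead $O(J\ln J)$, counting all its layers and its pin bit. This totals $O(N\ln J/J)=o(N)$ per cell. Beyond that, at level $r$ a regular id costs $\ln q+\ln(K/\beta(r))+o(1)=O(\ln W)$. A coarse id costs at most $\ln(K/\beta_J)$, and $\bar\beta\ln(K/\beta_J)=o(1)$ by \eqref{eq:beta}. The average of $\ln(1/\beta(r))$ over the $K$ levels is at most $\int_0^1\ln(\lambda+\Lambda r)\,dr+O(\ln J/J)$. By \eqref{eq:int}, the cost per cell is therefore at most
\[
N\Bigl((1-\eps)\bigl(\ln Q+G(\Lambda,\eps')+\lambda\eps'-1\bigr)+o(1)\Bigr).
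\]

\emph{3. Accidental exceptions.} Call a test of $y$ against $e$ \emph{accidental} if $y$ does not occur in $e$. From $\binom Mc x^c\le e^{xM}$ with $x=1/(R\Lambda^3)$, a list of $c$ values takes at most $(1+o(1))c\Lambda+o(s)$ nats. At most $Kr$ pairs of stored epochs were tested against each other when the older one had level $r$. Each such pair yields at most $s(1-\eps+o(1))\beta(r)/K$ accidental entries in expectation. The function $\Lambda r/(\lambda+\Lambda r)$ is increasing, is at most $1$, and bounds $\Lambda r\beta(r)$. So the cost per cell is at most
\[
N\left((1-\eps)\int_0^1\frac{\Lambda r\,dr}{\lambda+\Lambda r}+o(1)\right)=N\bigl((1-\eps)(1-\lambda\eps')+o(1)\bigr).
\]

\emph{4. Accidental pins.} Pinning a block retains at most $\ln J$ further nats for each of its ids, which is $O(J^2\ln J)$ in expectation. The stored epochs of a cell have undergone at most $K^2s$ accidental tests, each of which pins with probability $\beta_1/K$. The cost is $O(NJ^3\ln J/\Lambda)=o(N)$.

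\emph{5. Repetitions.} Suppose that $y$ occurs in a stored epoch $e$ and also in a later epoch. This causes at most one list entry and one pin in $e$, at expected cost $O(\Lambda)$. With probability $\Lambda^2/R$, however, $y$ is a witness. In that case only its latest occurrence is stored, and the charge made in item 1 for its occurrence in $e$ is unused. The expected saving $(\Lambda^2/R)\ln V\sim\Lambda^2$ exceeds the cost. This argument applies to all but the $O(1)$ oldest epochs, whose occurrences may no longer be charged. Their repetitions cost $O(s\Lambda)=o(N)$.

\smallskip
Since $VQ=1/\mu$, the five items add up to at most $PN((1-\eps)(R+G(\Lambda,\eps'))+o(1))$ per bucket, which proves (b). Part (c) follows as in Section \ref{sec:small}, since there are $O(N)$ seeds and the lists never take more than $O(K^2s\ln W)=O(NW)$.

In both algorithms, the data of an epoch depends only on that epoch and later ones, and is gone within $2Q$ slots. This completes the proof of Lemma \ref{lem:cell}.

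\subsection{Worst Case Space and Constant Time}\label{sec:pack}

\head{Memory consumption} Each bucket has a fixed area of $PN(\Phi+\delta)$ nats, where $\delta=o(1)$ exceeds the $o(1)$ of Lemma \ref{lem:cell}(b) by $2W^{-1/4}$. The area holds the concatenated cells and their offsets, which take $O(\ln W)$ each.

Arrivals of the current slot are kept in \emph{bins}. A bin serves at most $W^{1.1}Q/N$ cells of one bucket, and has room for $2W^{1.1}$ distinct (cell, id) pairs with their latest generations. There are $O(b/W^{1.1})$ bins, and they take $O(bW)=o(n)$ bits in all. The total space is thus $n\Phi+o(n)$.

A bucket \emph{fails} if one of its bins overflows, a cell exceeds the length bound of Lemma \ref{lem:cell}(c), or the cells do not fit in the area. It then answers `Yes' to everything for the rest of the slot and $2Q$ further slots, and its cells restart from empty at the end of the slot. This creates no false negatives.

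\head{Correctness} By Chernoff bounds, each single instance of (B1), (B2) or a bin capacity is violated with probability at most $e^{-W^{1.05}}$. Fix $h$ so that the input is balanced. The cells of a bucket are then independent. Apply Hoeffding's inequality to their lengths, truncated at $O(NW)$. Their sum exceeds its mean by $PNW^{-1/4}$ with probability $e^{-\Omega(W^{1.5})}$.

States depend only on the last $2Q$ slots. So a failure in a given slot also occurs in a run without restarts, on one of $O(Q)$ fixed streams obtained by erasing a prefix of the input. Moreover, a bucket that has not failed in the last $2Q$ slots is in the same state as in the run without restarts on the whole input. By a union bound, the bucket of a query has recently failed or been unbalanced with probability at most $W^{O(1)}e^{-W^{1.05}}\le\eps/W^3$.

A query outside the last $n+m$ elements shares its cell and id with one of them with probability $O(N\eps/W^5)$. Its total error is therefore $\eps'+O(\eps/W^3)\le\eps$. This proves the space bound of Theorem \ref{thm:upper}.

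The free tape is not essential. The bad events above depend on the query, the time modulo $qb$, and the last $O(n)$ elements, and their total probability is at most $\eps-\Omega(\eps/W^2)$. By Newman's sampling argument \cite{New}, a fixed list of $\mathrm{poly}(n,1/\eps,\log u)$ tapes suffices, and an index into the list takes $o(n)$ bits.

\head{Running time} Suppose that $W\le(\ln n)^{2/5}$. A cell has $O(W^{2.3})=o(\log n)$ bits, and a bin has $O(W^{2.1})$ bits. Updating a cell from a bin, querying a cell, and updating or querying a bin are therefore functions of $o(\log n)$ bits. This includes the clock, which they need only in generations and relative to the current epoch. We tabulate these functions for each of the $P$ cell positions. Seeds longer than $O(NW)$ bits need never be tried, so all tables, including the random ones, have size $n^{o(1)}$. Sampling their entries to precision $1/n$ changes any probability by at most $n^{-1+o(1)}$.

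To implement $h$, apply a universal hash function into a range of size $\Theta(n^3)$, followed by double tabulation \cite{Tho}. On such a universe, double tabulation takes $O(1)$ time and $O(\sqrt n)$ words, and with probability $1-n^{-\Omega(1)}$ it is $n^{\Omega(1)}$-wise independent. The Chernoff bounds used above concern sums with mean at most $W^5$, so they hold under $W^6$-wise independence \cite{SSS}. All added errors are $n^{-\Omega(1)}=o(\eps/W^3)$.

Finally, we use two sets of bins in alternation. During each slot we merge the bins of the previous slot into the cells and clear them. We do this one bucket at a time, through a scratch copy. It takes $O(n/N)=o(b)$ operations, so $O(1)$ per insertion suffices. A query to a cell that has not yet been updated computes the new state with one extra lookup, and answers `Yes' if that state is too long. This completes the proof of Theorem \ref{thm:upper}.

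\section{A Matching Space Lower Bound}

Fix a filter that uses $S$ nats, with random tape $\omega$ and state $M_t$ at time $t$. We may let it know $t$ for free. Feed it independent uniform elements $X_1,X_2,\dots$, and let $Y$ be one more uniform element, independent of everything else. The notation of this section is separate from that of Section 2.

Let $\cA_t$ be the set of elements accepted at time $t$, and define
\[
d_t(z)=\min\{t'\ge t:z\notin\cA_{t'}\},\qquad\qquad\Delta_i=d_i(X_i)-i-n .
\]
Both may be infinite. The function $d_t$ is determined by $\omega$, $M_t$ and $X_{>t}$. As there are no false negatives, $\Delta_i\ge0$, and $d_t(X_i)=i+n+\Delta_i$ for $i\le t<i+n$.

We consider times $t\le t_0=n\lceil\ln^{3/2}(n/\eps)\rceil$. Note that $n/t_0=o(1/W)$. The error guarantee and \eqref{eq:range} give
\begin{align}
\Pr[Y\in\cA_t]&\le\bar\eps:=\eps+t_0/u=(1+o(1))\eps,\label{eq:fp}\\
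\Pr[\Delta_i>m]&\le\eps+2n/u=\eps+o(1/W)\qquad\text{if }m<n.\label{eq:late}
\end{align}

The following lemma turns any guess about an element into a space bound.

\begin{lemma}\label{lem:test}
Fix $t$. For each $i$ in a subset of $\{1,\dots,t\}$, let $f_i:U\to[0,\infty)$ be a function determined by $\omega,M_t,X_{<i},X_{>t}$, with $f_i(X_i)>0$. Then
\[
S\ge\sum_i\bigl(\E\ln f_i(X_i)+1-\E f_i(Y)\bigr).
\]
\end{lemma}

\begin{proof}
By the chain rule and independence,
\[
S\ge I(M_t;X_{\le t}\mid\omega,X_{>t})=\sum_{i\le t}\bigl(\ln u-\Ent(X_i\mid\omega,M_t,X_{<i},X_{>t})\bigr),
\]
and every term is nonnegative. Let $\bar f_i$ be the average of $f_i$ over $U$. Gibbs' inequality, applied with the distribution $f_i/(u\bar f_i)$, shows that the $i$-th term is at least $\E\ln f_i(X_i)-\E\ln\bar f_i$. Finally $\ln\bar f_i\le\bar f_i-1$.
\end{proof}

\subsection{Proof for Small Error}

Suppose that $\eps\le\Lambda^{-2}$. Since $W\to\infty$, we have $\eps\to0$ and $\eps\Lambda\le\sqrt\eps\to0$, so \eqref{eq:phi1} applies. We show that whatever an element saves through a vague date is paid back while it overstays.

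Let $L'=L-\ln L$. For integers $0\le j<\mu n$ let $\kappa(j)=e^{-L'j/n}/Z$, where $Z$ makes these values sum to $1$. Set $\kappa=0$ elsewhere. Since $L/n\to0$,
\[
\Gamma:=\ln(n/Z)=G(L',\mu)+o(1)=G(L,\mu)+o(1).
\]
For $2n\le t\le t_0$ we apply Lemma \ref{lem:test} to
\[
f_i(z)=\begin{cases}
\one{z\in\cA_t}\left(\dfrac n\eps\,\kappa\bigl(d_t(z)-i-n\bigr)+e^{L'}\right)&\text{for }t-n<i\le t,\\[2mm]
1+e^{L'}\,\one{z\in\cA_t}&\text{for }t-2n<i\le t-n.
\end{cases}
\]
For each $z$ the values of $\kappa$ sum over $i$ to at most $1$. Also $e^{L'}\bar\eps=O(1/L)$. By \eqref{eq:fp}, $\sum_i\E f_i(Y)\le2n+o(n)$. Hence
\begin{equation}\label{eq:small}
S\ge\sum_{t-2n<i\le t}\E\ln f_i(X_i)-o(n),
\end{equation}
and all terms of the sum are nonnegative.

Sum \eqref{eq:small} over $t$, and consider the total contribution of a fixed $i\in[2n,t_0-2n]$.
\begin{itemize}
\item Each of the $n$ times $t\in[i,i+n)$ contributes at least $L'$. If $\Delta_i<\mu n$, it contributes at least $L+\Gamma-L'\Delta_i/n$.
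\item The times $t\in[i+n,i+2n)$ together contribute at least $L'\min\{\Delta_i,n\}$.
\end{itemize}
So if $\Delta_i<\mu n$, the total is at least $n(L+\Gamma)$.

Suppose instead that $\Delta_i\ge\mu n$. If $m\ge n$, the total is at least $2nL'\ge n(L+\Gamma)$, because then $\Gamma\le\ln L+o(1)$. If $m<n$, the total is at least $nL'=n(L+\Gamma)-n(\Gamma+\ln L)$, and by \eqref{eq:late} this event has probability at most $\eps+o(1/W)$.

Since $\Gamma=O(W)$ and $\eps\ln L\to0$, the expected total is at least $n(L+(1-\eps)\Gamma-o(1))=n(\Phi-o(1))$. Therefore
\[
t_0S\ge(t_0-4n)\,n(\Phi-o(1))-t_0\cdot o(n).
\]
As $\Phi=O(W)$ and $n/t_0=o(1/W)$, we get $S\ge n\Phi-o(n)$.

\subsection{Proof for Large Error}

Suppose that $\eps>\Lambda^{-2}$. Then $\Lambda\to\infty$, $\Lambda=\ln R+o(1)$, $R\sim W$, $\mu n=m+1$, and \eqref{eq:phi2} applies. Since $G(\Lambda,\eps)=O(\ln\Lambda)$, we may assume that
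\begin{equation}\label{eq:assume}
S\le n\bigl((1-\eps)R+\Lambda\bigr).
\end{equation}

We first show that a filter this small has essentially committed itself to the dates of the elements that it will reject on time. If it commits on few elements of $U$, it has identified the true ones precisely, which is expensive. If it commits on many, then new arrivals often force it to break a commitment, which is also expensive.

Let $\rho=\Lambda^3/R$. For $t-n<i\le t$ define $r_{t,i}=(i+n-t)/n$ and
\[
\cD_{t,i}=\{z:i+n\le d_t(z)\le i+n+m\},\qquad\pi_{t,i}(z)=\Pr[z\in\cD_{t,i}\mid\omega,X_{\le t}].
\]
The function $\pi_{t,i}$ is determined by $\omega$ and $M_t$. The \emph{committed set} is $\cC_{t,i}=\{z:\pi_{t,i}(z)\ge1-\rho\}$ for $i\le t-m$, and is empty for larger $i$.

Both $\cD_{t,i}$ and $\cC_{t,i}$ are subsets of $\cA_t$. For fixed $t$, each $z$ lies in at most $m+1$ of the sets $\cD_{t,i}$. The same holds for the sets $\cC_{t,i}$: two events of probability above $1/2$ intersect, so $z\in\cC_{t,i}\cap\cC_{t,j}$ implies $|i-j|\le m$. Let $p_{t,i}=\Pr[Y\in\cC_{t,i}]$. Then
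\begin{equation}\label{eq:mass}
\Psi_t:=\frac1{m+1}\sum_ir_{t,i}\,p_{t,i}\ \le\ \frac1{m+1}\sum_ip_{t,i}\ \le\ \bar\eps .
\end{equation}

\begin{claim}\label{cl:commit}
For $t\ge n$ we have $\sum_i\Pr[X_i\in\cD_{t,i}\setminus\cC_{t,i}]=O(n/\Lambda^2)$.
\end{claim}

\begin{proof}
Write $\pi_i=\pi_{t,i}(X_i)$. Apply Lemma \ref{lem:test} to $f_i=1+\pi_{t,i}/\mu$. Since $\sum_i\pi_{t,i}(z)\le m+1$, it gives $\sum_i\E\ln(1+\pi_i/\mu)\le S+n$. For large $R$ and all $\pi\in[0,1]$,
\[
\ln(1+\pi/\mu)\ \ge\ R\pi+R\pi(1-\pi)-2\ =\ R-R(1-\pi)^2-2 .
\]
Indeed, for $\pi\le1/R$ the right side is not positive. For larger $\pi$ the left side is at least $R+\ln\pi$, and $-\ln\pi\le R(1-\pi)^2+2$.

By \eqref{eq:late}, $\E\pi_i\ge1-\eps-o(1/R)$. Together with \eqref{eq:assume}, this gives $\sum_i\E[\pi_i(1-\pi_i)]=O(n\Lambda/R)$. For $i\le t-m$,
\[
\Pr[X_i\in\cD_{t,i}\setminus\cC_{t,i}]=\E\bigl[\pi_i\one{\pi_i<1-\rho}\bigr]\le\E[\pi_i(1-\pi_i)]/\rho .
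\]
The remaining indices contribute at most $m=O(n/\Lambda^2)$.
\end{proof}

For $s<t$, define the set of \emph{broken commitments}
\[
\cE_{s,t}=\{z\in\cU_{s,t}:d_t(z)>s+n\},\qquad\text{where }\ \cU_{s,t}=\bigcup_{t-n<j\le s}\cC_{s,j}.
\]

\begin{claim}\label{cl:broken}
We have $\Pr[Y\in\cE_{s,t}]\le\rho$. For $s<i\le t$ we have $\Pr[X_i\in\cE_{s,t}]\ge\frac1{m+1}\sum_{t-n<j\le s}p_{s,j}$.
\end{claim}

\begin{proof}
Condition on $\omega$, $X_{\le s}$ and $Y$, and suppose that $Y\in\cC_{s,j}$ with $t-n<j\le s-m$. With probability at least $1-\rho$ we have $Y\in\cD_{s,j}$. In that case $t<d_s(Y)\le s+n$, so $d_t(Y)=d_s(Y)$ and $Y\notin\cE_{s,t}$.

For the second part we may assume $s>t-n$. Then $d_t(X_i)\ge i+n>s+n$, so $X_i\in\cE_{s,t}$ whenever $X_i\in\cU_{s,t}$. The element $X_i$ is uniform and independent of the sets $\cC_{s,j}$, and each point of $U$ lies in at most $m+1$ of them.
\end{proof}

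We now choose the functions for Lemma \ref{lem:test}. Let
\[
B=\lceil n/\Lambda^2\rceil,\qquad\Lambda'=\ln(R/\Lambda^8)\sim\Lambda,\qquad\lambda=\Lambda'/(e^{\eps\Lambda'}-1)\le1/\eps\le\Lambda^2 .
\]
Let $t\in[n,t_0]$ be a multiple of $B$. For $t-n<i\le t$, let $s(i)$ be the largest multiple of $B$ less than $i$, and let $c_i=\lambda+\Lambda'r_{t,i}=O(\Lambda^2)$. Define
\begin{align*}
k_i(z)&=\one{z\in\cA_t}+\frac1\mu\,\one{z\in\cD_{t,i}}\left(\frac1\Lambda+c_i\one{z\in\cC_{t,i}}\right),\\
f_i(z)&=k_i(z)\,\exp\bigl(\Lambda'\,\one{z\in\cE_{s(i),t}}\bigr).
\end{align*}
These functions are admissible because $s(i)<i$.

\head{The values at $Y$} By \eqref{eq:fp} and \eqref{eq:mass},
\[
\sum_i\E k_i(Y)\le n\bigl(\bar\eps+1/\Lambda+\lambda\bar\eps+\Lambda'\Psi_t\bigr).
\]
For every $z$ we have $\sum_ik_i(z)=O(n\Lambda^2)$, and $s(i)$ takes $O(\Lambda^2)$ values. By Claim \ref{cl:broken}, passing from $k_i$ to $f_i$ adds at most $e^{\Lambda'}\rho\cdot O(n\Lambda^4)=O(n/\Lambda)$. Since $\lambda\eps\le1$, we obtain
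\begin{equation}\label{eq:loss}
\frac1n\sum_i\E f_i(Y)\le\eps+\lambda\eps+\Lambda'\Psi_t+o(1).
\end{equation}

\head{The values at $X_i$} We always have $\ln k_i(X_i)\ge0$. If $X_i\in\cD_{t,i}\cap\cC_{t,i}$, then $\ln k_i(X_i)\ge R+\ln c_i$. If $X_i\in\cD_{t,i}\setminus\cC_{t,i}$, the same bound holds with a loss of $O(\ln\Lambda)$. By Claim \ref{cl:commit} these losses total $o(n)$.

By \eqref{eq:late}, $\Pr[X_i\in\cD_{t,i}]\ge1-\eps-o(1/R)$. Also $\frac1n\sum_i\ln c_i\ge\int_0^1\ln(\lambda+\Lambda'r)\,dr$, because the integrand is increasing. Writing $\Xi_t=\frac1n\sum_i\Pr[X_i\in\cE_{s(i),t}]$ and using \eqref{eq:int}, we obtain
\begin{equation}\label{eq:gain}
\frac1n\sum_i\E\ln f_i(X_i)\ge(1-\eps)\bigl(R+G(\Lambda',\eps)+\lambda\eps-1\bigr)+\Lambda'\Xi_t-o(1).
\end{equation}

Substituting \eqref{eq:loss} and \eqref{eq:gain} into Lemma \ref{lem:test}, and using $\lambda\eps^2\le1/\Lambda'$, gives
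\begin{equation}\label{eq:final}
\frac Sn\ \ge\ (1-\eps)\bigl(R+G(\Lambda',\eps)\bigr)-\lambda\eps^2+\Lambda'(\Xi_t-\Psi_t)-o(1)\ =\ \Phi+\Lambda'(\Xi_t-\Psi_t)-o(1).
\end{equation}

\head{Averaging over time} In what follows, $s$ and $t$ range over the multiples of $B$ in $[n,t_0]$. Each $s$ with $t-n<s<t$ equals $s(i)$ for exactly $B$ indices $i$. So Claim \ref{cl:broken} gives
\[
\Xi_t\ \ge\ \frac Bn\sum_{s<t}\frac1{m+1}\sum_{t-n<j\le s}p_{s,j}.
\]
For $s\le t_0-n$, the term $p_{s,j}$ appears for all $t$ with $s<t<j+n$, and there are at least $nr_{s,j}/B-1$ of these. By \eqref{eq:mass},
\[
\sum_t\Xi_t\ \ge\ \sum_{s\le t_0-n}\left(\Psi_s-\frac Bn\right).
\]
Since $\Psi_t\le1$, the average of $\Xi_t-\Psi_t$ is at least $-B/n-O(n/t_0)=-o(1/\Lambda)$. Averaging \eqref{eq:final} over $t$ gives $S\ge n\Phi-o(n)$. This completes the proof of Theorem \ref{thm:lower}.

\end{document}
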